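# A necessary and sufficient $L$ condition for empirical processes of time-dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuelbs, Kurtz and Zinn showed that their $L$ condition on a process $\{X_t:t\in E\}$ implies the uniform CLT for $\{I_{X_t\le y}:t\in E,\ y\in\mathbb R\}$. We show that the condition becomes necessary and sufficient when it is stated for level crossings and imposed, at scale $\varepsilon$, on $o(\varepsilon^{-2})$ independent paths at once. No measurability is assumed, and the order $o(\varepsilon^{-2})$ is exact. We also give a criterion involving only two-dimensional laws. For Gaussian and log-concave processes it shows that the CLT is equivalent to the pre-Gaussian property, and it yields sharp uniform Dvoretzky–Kiefer–Wolfowitz bounds.

## 1. Introduction

Donsker's theorem describes the fluctuations of the empirical distribution function of a real sample. When each observation is a path $\{X_j(t):t\in E\}$, there is one empirical distribution function for every $t$, and the corresponding object is the field

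$$
\nu_n(t,y)=\frac1{\sqrt n}\sum_{j=1}^n\big(I_{X_j(t)\le y}-\Pr(X_t\le y)\big),\qquad t\in E,\ y\in\mathbb R. \tag{1}
$$

Kuelbs, Kurtz and Zinn (2013) proved that (1) converges weakly, uniformly in $(t,y)$, under a bound on the local oscillation of $X$ which they called the $L$ condition. Yang (2014) gave a variant that allows weights. Related quantile processes were studied by Kuelbs and Zinn (2011) and Kevei and Mason (2016).

The $L$ condition is not necessary, even for sample continuous Gaussian processes. Our main result, Theorem 3, replaces it by a weaker condition of the same type that is equivalent to the CLT for every process and every index set. The new condition bounds the probability that several independent paths all cross a level at one common nearby index.

Section 7 contains a second criterion, which concerns a single path at two times. It leads to a complete answer for Gaussian processes, and more generally for processes with log-concave two-dimensional laws. For a separable version with correlation function $r$, the CLT holds if and only if $(1-r(s,t))^{1/4}$ is the $L_2$ distance of a sample bounded, uniformly continuous Gaussian process. The same argument improves a uniform Dvoretzky–Kiefer–Wolfowitz inequality of Bartl and Mendelson (2023b). The examples in Section 8 show that these results are sharp.

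## 2. Previous results and some definitions

Let the variables $X_t$ be defined on a probability space $(S,\mathcal S,P)$, for instance a space of paths, and let $F_t$ be the distribution function of $X_t$. Let $\xi_1,\xi_2,\ldots$ be the coordinates of the infinite product space, with measure $\Pr$, and put $X_j(t)=X_t(\xi_j)$. Outer probabilities and expectations carry a star. For a quantity depending on $k$ coordinates they may be computed on $S^k$.

Put $T=E\times\mathbb R$. For $a=(t,y)$ let $C_a=\{X_t\le y\}$ and $f_a=I_{C_a}$, and let $\mathcal C=\{C_a:a\in T\}$. We write

$$
\nu_n(f)=n^{-1/2}\sum_{j\le n}(f(\xi_j)-Pf),\qquad \|\nu_n\|=\sup_a|\nu_n(f_a)|,\qquad \tau^2(a,b)=P(C_a\triangle C_b).
$$

The statement $\mathcal C\in\mathrm{CLT}(P)$ means that (1) converges weakly in $\ell_\infty(T)$ to a Radon Gaussian measure. The letters $K$ and $c$ denote positive constants that may change from line to line.

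**Definition 1.** A *Gaussian distance* is the $L_2$ distance of a centered Gaussian process that has a version with bounded paths, uniformly continuous for that distance.

Let $G_P$ be the centered Gaussian process with the covariance of (1). The class $\mathcal C$ is *pre-Gaussian* if the $L_2$ distance of $G_P$ is a Gaussian distance. This is necessary for the CLT. It implies that $\tau$ is a Gaussian distance, as one sees from the process $G_P(a)+gPf_a$, with $g$ an independent standard normal variable.

We use two facts from van der Vaart and Wellner (1996). Neither requires measurability.

**(F1)** (Theorems 1.5.4 and 1.5.6.) The CLT holds if for each $\eta>0$ there is a map $\pi:T\to T$ with finite range such that $\limsup_n\Pr^*(\sup_a|\nu_n(f_a-f_{\pi a})|>\eta)\le\eta$.

**(F2)** (Theorem 2.10.6 and Corollary 2.3.12.) If the CLT holds for $\mathcal C$, then it holds for the sets $C_a\triangle C_b$, and

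$$
\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb E^*\sup_{\tau^2(a,b)\le\delta}|\nu_n(I_{C_a\triangle C_b})|=0 .
$$

After adjoining a factor $[0,1]$, we may assume that $S$ carries a uniform variable $V$ independent of $X$. Put $V_j=V(\xi_j)$ and

$$
\tilde F_t(x,v)=F_t(x-)+v\,(F_t(x)-F_t(x-)).
$$

Then $\tilde F_t(X_t,V)$ is uniform on $[0,1]$; see Rüschendorf (2009). The theorem to be improved is the following.

**Theorem 1** [Kuelbs, Kurtz and Zinn (2013), Theorem 3]. *Suppose that for some Gaussian distance $\rho$ on $E$, some $L<\infty$ and all $\varepsilon>0$,*

$$
\sup_t{\Pr}^*\Big(\sup_{s:\rho(s,t)\le\varepsilon}|\tilde F_t(X_s,V)-\tilde F_t(X_t,V)|>\varepsilon^2\Big)\le L\varepsilon^2. \tag{2}
$$

*Then $\mathcal C\in\mathrm{CLT}(P)$.*

Inequality (2) is the $L$ condition. Its authors use it to verify the local condition of Andersen, Giné, Ossiander and Zinn (1988).

Characterizations in terms of the whole sample have long been known. Under measurability assumptions, a class of sets satisfies the CLT exactly when it is pre-Gaussian and the logarithm of the number of its traces on $\{\xi_1,\ldots,\xi_n\}$ is $o(\sqrt n)$ in probability. This is due to Giné and Zinn (1984) and Talagrand (1988); see also Talagrand (1987). These papers are the closest predecessors of Theorem 3. Our sufficiency proof follows Giné and Zinn in stopping the chain at sets of measure about $n^{-1/2}$. The idea of measuring a class by the product measure of the tuples it can pick out goes back to Talagrand. Our necessity proof does not use these characterizations. It rests instead on the following inequality.

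**Theorem 2** [Boucheron, Lugosi and Massart (2000)]. *Let $h\ge0$ be a bounded measurable function of independent variables $\xi_1,\ldots,\xi_n$. Suppose there are measurable functions $h^{(i)}$, not depending on $\xi_i$, such that $0\le h-h^{(i)}\le1$ and $\sum_i(h-h^{(i)})\le h$. Then $\log\mathbb Ee^{uh}\le(e^u-1)\mathbb Eh$ for all real $u$.*

## 3. The main conditions

**Definition 2.** The process $X$ satisfies the *$m$-fold $L$ condition* if there are a Gaussian distance $\lambda$ on $T$, a constant $L\ge1$ and positive integers $m(\varepsilon)$ such that

$$
\lim_{\varepsilon\to0}\varepsilon^2m(\varepsilon)=0 \tag{3}
$$

and, for all sufficiently small $\varepsilon>0$,

$$
\sup_{a\in T}{\Pr}^*\big(\exists\, b:\ \lambda(a,b)\le\varepsilon\ \text{ and }\ \xi_1,\ldots,\xi_{m(\varepsilon)}\in C_a\triangle C_b\big)\le(L\varepsilon^2)^{m(\varepsilon)}. \tag{4}
$$

The same $b$ must serve all the copies. For $m\equiv1$, (4) is the local condition of Andersen, Giné, Ossiander and Zinn for indicators. It follows from (2), by Lemma 4 of Kuelbs, Kurtz and Zinn or by the proof of Corollary 1 below.

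The unweighted condition of Yang (2014) also implies the case $m\equiv1$. That condition concerns processes with uniform marginals and bounds by $L\varepsilon^2$ the probability of crossing a fixed level within a $\rho$-ball of radius $\varepsilon$. To obtain (4) at $(t,u)$, take $\lambda^2=\rho^2(s,t)+|u-v|$ and apply it at the levels $u\pm\varepsilon^2$.

Our second condition has no supremum inside the probability.

**Definition 3.** A process $\{U_t\}$ with values in $[0,1]$ satisfies the *crossing condition* for a pseudometric $\rho$ and a constant $L\ge1$ if every $U_t$ has a density bounded by $L$ and

$$
\Pr(U_s\le u,\ U_t>u+h)\le L\rho^2(s,t)\,e^{-h/\rho^2(s,t)},\qquad s,t\in E,\ u\in\mathbb R,\ h\ge0. \tag{5}
$$

The right side is read as $0$ when $\rho(s,t)=0$.

A condition on finite-dimensional laws cannot control all versions of a process. We call $\{U_t\}$ *pointwise separable* if there are a countable $E_0\subset E$ and a single null set off which each $U_t$ is the pointwise limit of some sequence $U_{t_i}$ with $t_i\in E_0$. This covers countable index sets, continuous paths on a separable space and right continuous paths on an interval.

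## 4. The main result

**Theorem 3.** *For an arbitrary process $\{X_t:t\in E\}$ the following are equivalent.*

1. *$\mathcal C\in\mathrm{CLT}(P)$.*
2. *$X$ satisfies the $m$-fold $L$ condition.*
3. *$\tau$ is a Gaussian distance, and there are positive integers $m(\varepsilon)$ satisfying (3) such that, for all sufficiently small $\varepsilon$,*

$$
{\Pr}^*\big(\exists\, a,b:\ \tau(a,b)\le\varepsilon\ \text{ and }\ \xi_1,\ldots,\xi_{m(\varepsilon)}\in C_a\triangle C_b\big)\le(e^{12}\varepsilon^2)^{m(\varepsilon)}.
$$

The proof applies to any family of measurable sets. It also gives the following statement in the notation of (2), which contains Theorem 1 as the case $m\equiv1$.

**Corollary 1.** *Let $\rho$ be a Gaussian distance on $E$, and let $m(\varepsilon)$ satisfy (3). Suppose that for some $L<\infty$ and all sufficiently small $\varepsilon$,*

$$
\sup_t{\Pr}^*\Big(\sup_{s:\rho(s,t)\le\varepsilon}\ \min_{j\le m(\varepsilon)}|\tilde F_t(X_j(s),V_j)-\tilde F_t(X_j(t),V_j)|>\varepsilon^2\Big)\le(L\varepsilon^2)^{m(\varepsilon)}.
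$$

*Then $\mathcal C\in\mathrm{CLT}(P)$.*

**Remark 1.** The range (3) cannot be changed in either direction. If $m$ must stay below a prescribed function that is $o(\varepsilon^{-2})$, necessity fails for some Gaussian process. If $m(\varepsilon)=\lceil\varepsilon^{-2}\rceil$ is allowed, sufficiency fails. See Sections 8.1 and 8.2.

## 5. Preliminaries for generic chaining

In this section $(T,\lambda)$ is any pseudometric space. Put $N_0=1$ and $N_k=2^{2^k}$ for $k\ge1$. An *admissible sequence* is an increasing sequence of partitions $\mathcal A_k$ of $T$ with $|\mathcal A_k|\le N_k$. Choose a point in each cell. For the cell of $\mathcal A_k$ containing $a$, let $\pi_ka$ be the chosen point and $\Delta_k(a)$ the diameter. Put

$$
\sigma_r=\sup_a\sum_{k\ge r}2^{k/2}\Delta_k(a),\qquad \gamma_2(T,\lambda)=\inf\sigma_0,\qquad \gamma_1(T,\lambda^2)=\inf\sup_a\sum_{k\ge0}2^k\Delta_k^2(a),
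$$

where the infima are over admissible sequences.

**Theorem 4** [Talagrand (2005), Theorems 2.1.1 and 1.4.1]. *Let $\lambda$ be the $L_2$ distance of a centered Gaussian process $G$. Then $\gamma_2(T,\lambda)$ is within absolute constant factors of the supremum of $\mathbb E\max_{a\in J}G_a$ over finite $J\subset T$. Moreover, $\lambda$ is a Gaussian distance if and only if $\sigma_r\to0$ for some admissible sequence.*

The second assertion is proved for countable, totally bounded $T$ in the appendix of Kuelbs, Kurtz and Zinn (2013). Either property forces total boundedness, so the general case follows from that of a countable dense subset. To extend the partitions to a new point $a$, choose by diagonalization a sequence in the subset that tends to $a$ and eventually stays in one cell at each level. Place $a$ in those cells. The diameters are unchanged, and by Fatou's lemma $\sigma_r$ does not increase.

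The next lemma is the usual chaining bound with Bernstein tails.

**Lemma 1.** *Let $g_a$, $a\in T$, be bounded measurable functions, and let $0\le r<l\le\infty$. Suppose that for $r\le k<l$ and all integers $p\ge2$,*

$$
P|g_{\pi_{k+1}a}-g_{\pi_ka}|^p\le p!\,v_k(a)\,b_k(a)^{p-2},
$$

*where $v_k,b_k\ge0$ are constant on the cells of $\mathcal A_k$. Then*

$$
\mathbb E^*\sup_a\sum_{r\le k<l}|\nu_n(g_{\pi_{k+1}a}-g_{\pi_ka})|\le K\sup_a\sum_{r\le k<l}\Big(\sqrt{2^kv_k(a)}+\frac{2^kb_k(a)}{\sqrt n}\Big).
$$

*Proof.* Let $w\ge4$. By Bernstein's inequality, for fixed $a$ the $k$th term on the left exceeds $Kw$ times the $k$th term on the right with probability at most $2e^{-w2^k}$. At level $k$ there are at most $N_{k+1}=4^{2^k}$ such events. Their total probability over all levels is at most $16e^{-w}$. Integrate in $w$. ∎

## 6. Proof of Theorem 3

### 6.1. Sufficiency

We allow an exceptional set, which is needed for Corollary 1.

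**Proposition 1.** *Let $\lambda$ be a Gaussian distance on $T$, let $L\ge 1$, and let $m(\varepsilon)$ satisfy (3). Suppose that for every sufficiently small $\varepsilon$ and every $a\in T$ there is $B=B(a,\varepsilon)\in\mathcal S$ with $P(B)\le L\varepsilon^2$ and*

$$
{\Pr}^*\big(\exists\, b:\ \lambda(a,b)\le\varepsilon\ \text{ and }\ \xi_1,\ldots,\xi_{m(\varepsilon)}\in (C_a\triangle C_b)\setminus B\big)\le(L\varepsilon^2)^{m(\varepsilon)}. \tag{6}
$$

*Then $\mathcal C\in\mathrm{CLT}(P)$.*

*Proof.* Constants here may depend on the process. Applying (6) to a fixed $b$ shows that $\tau^2(a,b)\le2L\varepsilon^2$ when $\lambda(a,b)\le\varepsilon$ and $\varepsilon$ is small. Since $\tau\le1$, it follows that $\tau\le K\lambda$.

Take an admissible sequence with $\sigma_r\to0$, and fix $r$ and $\theta\in(0,1)$. For large $n$ define the integer $l$ and the number $\varepsilon$ by

$$
\theta\sqrt n/2<2^l\le\theta\sqrt n,\qquad \varepsilon^2=\frac{\theta}{4eL\sqrt n}.
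$$

Let $M$ be the least multiple of $m=m(\varepsilon)$ that is at least $\theta\sqrt n$. For large $n$ we have $M\le2\theta\sqrt n$ by (3), and also

$$
\sup_a\Delta_l^2(a)\le2^{-l}\sigma_l^2\le\varepsilon^2 .
$$

Lemma 1, with $v_k=K\Delta_k^2$ and $b_k=1$, gives

$$
\mathbb E\sup_a|\nu_n(f_{\pi_la}-f_{\pi_ra})|\le K(\sigma_r+\theta). \tag{7}
$$

Now fix a point $a_0$ in the range of $\pi_l$, and let $B=B(a_0,\varepsilon)$. Split any $M$ given indices into $M/m$ blocks, and apply (6) to each block, using a measurable cover in $S^m$. A union bound then shows that the outer probability that some set $(C_{a_0}\triangle C_b)\setminus B$ with $\lambda(a_0,b)\le\varepsilon$ contains at least $M$ of the $n$ sample points is at most

$$
\binom nM(L\varepsilon^2)^M\le\Big(\frac{enL\varepsilon^2}{M}\Big)^M\le4^{-M}.
$$

The same bound holds for the probability that $B$ contains at least $M$ sample points.

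There are at most $N_l\le2^M$ choices of $a_0$. Hence, outside an event of probability at most $2\cdot2^{-M}$, every set $C_a\triangle C_{\pi_la}$ contains at most $2M$ sample points. In that case

$$
\sup_a|\nu_n(f_a-f_{\pi_la})|\le\frac{2M}{\sqrt n}+2L\varepsilon^2\sqrt n\le5\theta .
$$

Combine this with (7), and take $\theta$ small and $r$ large. Then (F1) applies with $\pi=\pi_r$. ∎

### 6.2. A counting lemma

Necessity requires us to turn a bound on the expected number of points caught by a class into an exponentially small probability.

**Lemma 2.** *Let $\mathcal D\subset\mathcal S$ be nonempty, and put*

$$
Q_j=\sup_{D\in\mathcal D}\sum_{i\le j}I_D(\xi_i),\qquad q_m={\Pr}^*(\exists\, D\in\mathcal D:\ \xi_1,\ldots,\xi_m\in D).
$$

*Then, for $1\le m\le n$,*

$$
\binom nm q_m\le\exp\Big(2\sum_{j=1}^n\frac{\mathbb E^*Q_j}{j}\Big). \tag{8}
$$

*Proof.* Let $\Lambda_k\subset S^k$ be the set of tuples whose entries all lie in one member of $\mathcal D$, and let $\Lambda_k^*\supset\Lambda_k$ be a measurable cover. Replace $\Lambda_k^*$ by the set of tuples all of whose nonempty subtuples, in every order, belong to the covers first chosen. The new sets are still measurable covers. They are symmetric and stable under taking subtuples.

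Let $\mathcal I_n$ consist of the empty set and all $I\subset\{1,\ldots,n\}$ with $(\xi_i)_{i\in I}\in\Lambda^*_{|I|}$. This random family is measurable and closed under taking subsets. Put

$$
W_n=|\mathcal I_n|,\qquad h_n=\log_2W_n,\qquad \ell_n=\max_{I\in\mathcal I_n}|I|,
$$

so that $h_0=0$.

We first check that $\mathbb E\ell_n\le\mathbb E^*Q_n$. Let $Q_n^*\ge Q_n$ be a measurable cover on $S^n$, and fix $I$ with $|I|=k$. Let $\Theta$ be the set of $x\in S^k$ for which the section of $\{Q_n^*<k\}$ at $(\xi_i)_{i\in I}=x$ has positive measure. This set is measurable and disjoint from $\Lambda_k$, so $P^k(\Theta\cap\Lambda_k^*)=0$. By Fubini's theorem, $\Pr(I\in\mathcal I_n,\ Q_n^*<k)=0$. Thus $\ell_n\le Q_n^*$ almost surely.

Now fix the sample, and let $J$ be uniformly distributed on $\mathcal I_n$. Let $p_i$ be the probability that $i\in J$. Deleting $i$ maps the members containing $i$ injectively to those not containing it, so $p_i\le1/2$. Let $h^{(i)}$ be the binary logarithm of the number of members not containing $i$. It does not depend on $\xi_i$, and

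$$
0\le h_n-h^{(i)}=-\log_2(1-p_i)\le2p_i\le1 .
$$

Summing gives $\sum_i(h_n-h^{(i)})\le2\ell_n$. As a function of the sample, each $h^{(i)}$ has the law of $h_{n-1}$. Therefore $n(\mathbb Eh_n-\mathbb Eh_{n-1})\le2\mathbb E^*Q_n$, and

$$
\mathbb Eh_n\le2\sum_{j\le n}\mathbb E^*Q_j/j. \tag{9}
$$

For a fixed sample, the Shannon entropy of $J$ is $h_n$ bits, and that of $J\setminus\{i\}$ is at most $h^{(i)}$ bits. Han's inequality therefore gives $\sum_i(h_n-h^{(i)})\le h_n$. This is the observation of Boucheron, Lugosi and Massart that combinatorial entropies are self-bounding. Theorem 2 with $u=\log2$ yields $\log\mathbb EW_n\le\mathbb Eh_n$. Since $\mathbb EW_n\ge\binom nmq_m$, (8) follows from (9). ∎

### 6.3. The proofs of Theorem 3 and Corollary 1

*Proof of Theorem 3.* Assertion 3 implies assertion 2 with $\lambda=\tau$. Assertion 2 implies assertion 1 by Proposition 1 with $B=\varnothing$.

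Assume assertion 1. Then $\tau$ is a Gaussian distance. Fix $\eta\in(0,1)$, and let $\mathcal D$ be the class of sets $C_a\triangle C_b$ of measure at most $\delta$. By (F2) there are $\delta_0\in(0,1)$ and $n_0$ such that

$$
\mathbb E^*Q_j\le j\delta+\eta\sqrt j\qquad\text{for all }\delta\le\delta_0,\ j>n_0 .
$$

Take $m=\lceil\eta^2/\delta\rceil$ and $n=\lceil m/\delta\rceil\le2m/\delta$, with $\delta\le\delta_0$ so small that $m\ge n_0$. Using $Q_j\le j$ for $j\le n_0$, we get

$$
\sum_{j\le n}\frac{\mathbb E^*Q_j}j\le n_0+n\delta+2\eta\sqrt n\le m+2m+2\sqrt2\,m\le6m .
$$

Since $\binom nm\ge(n/m)^m\ge\delta^{-m}$, Lemma 2 gives $q_m\le(e^{12}\delta)^m$.

Thus, for each $\eta$, the inequality in assertion 3 holds with $m=\lceil\eta^2\varepsilon^{-2}\rceil$ for all $\varepsilon$ below a threshold depending on $\eta$. Letting $\eta=\eta(\varepsilon)$ tend to zero slowly enough gives (3). ∎

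*Proof of Corollary 1.* We follow the estimates in Lemmas 1 and 4 of Kuelbs, Kurtz and Zinn, with a distance used by Yang (2014). Let $H$ be a Gaussian process with distance $\rho$, and let $W$ be an independent Brownian motion. The process $H_t+W(F_t(y))$ shows that

$$
\lambda^2((s,x),(t,y))=\rho^2(s,t)+|F_s(x)-F_t(y)|
$$

defines a Gaussian distance $\lambda$ on $T$.

Let $a=(t,y)$ and $b=(s,x)$ satisfy $\lambda(a,b)\le\varepsilon$. Put $U=\tilde F_t(X_t,V)$ and $U'=\tilde F_t(X_s,V)$. The hypothesis, applied to this one $s$, gives $P(|U-U'|>\varepsilon^2)\le L\varepsilon^2$. For real $z$ and $w$,

$$
z\le w\ \Rightarrow\ \tilde F_t(z,V)\le F_t(w),\qquad z>w\ \Rightarrow\ \tilde F_t(z,V)\ge F_t(w). \tag{10}
$$

Hence $F_s(x)\le P(U'\le F_t(x))$ and $1-F_s(x)\le P(U'\ge F_t(x))$. Since $U$ is uniform, it follows that $|F_s(x)-F_t(x)|\le(L+1)\varepsilon^2$, and so $|F_t(x)-F_t(y)|\le(L+2)\varepsilon^2$.

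Let $B=\{|U-F_t(y)|\le(L+3)\varepsilon^2\}$. This set depends only on $a$ and $\varepsilon$, and $P(B)\le(2L+6)\varepsilon^2$. By (10), $|U-U'|>\varepsilon^2$ everywhere on $(C_a\triangle C_b)\setminus B$. So Proposition 1 applies with the constant $2L+6$. ∎

## 7. Two further theorems and some examples

### 7.1. A criterion on two-dimensional laws

**Theorem 5.** *Let $\{U_t\}$ be pointwise separable and satisfy the crossing condition for $\rho$ and $L$. Form $\mathcal C$ and $\nu_n$ from $U$. If $\rho$ is a Gaussian distance, then $\mathcal C\in\mathrm{CLT}(P)$. For any pseudometric $\rho$, and with $K$ depending only on $L$,*

$$
\mathbb E^*\|\nu_n\|\le K(1+\gamma_2(E,\rho))\qquad\text{for all }n,
$$

$$
\mathbb E^*\|\nu_n\|\le K\sqrt{\gamma\log(en/\gamma)}\qquad\text{for }n\ge\gamma:=1+\gamma_1(E,\rho^2).
$$

The conclusions pass to $X$ whenever $X_t=F_t^{-1}(U_t)$ with $0<U_t<1$, because then $\{X_t\le y\}=\{U_t\le F_t(y)\}$.

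We first treat a single level. The proof replaces indicators by ramps. Softening a threshold is a familiar device; see, for example, Plan and Vershynin (2014) and Bartl and Mendelson (2023b). What is gained here is that (5) gives Bernstein moment bounds for the increments of the ramps with no logarithmic loss.

**Proposition 2.** *Let $\{Y_a\}$ be a pointwise separable process on a pseudometric space $(T,\lambda)$, and put $f_a=I_{Y_a\le0}$. Suppose that for some $L\ge1$, all $a,b\in T$, all real $z$ and all $h\ge0$,*

$$
P(|Y_a|\le h)\le Lh,\qquad P(Y_a\le z,\ Y_b>z+h)\le L\lambda^2(a,b)e^{-h/\lambda^2(a,b)}. \tag{11}
$$

*Then the following hold, with $K$ depending only on $L$.*

*(a) If $\sigma_r\to0$ for some admissible sequence, then $\{f_a\}$ satisfies the CLT.*

*(b) For every $n$, $\mathbb E^*\sup_{a,b}|\nu_n(f_a-f_b)|\le K\gamma_2(T,\lambda)$.*

*(c) If $\max(1,\gamma_1(T,\lambda^2))\le\gamma\le n$, the same expectation is at most $K\sqrt{\gamma\log(en/\gamma)}$.*

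*Proof.* For $0<\delta\le1$ put

$$
g_a^+=\frac1\delta\int_0^\delta I_{Y_a\le z}\,dz,\qquad g_a^-=\frac1\delta\int_{-\delta}^0I_{Y_a\le z}\,dz .
$$

Then $g_a^-\le f_a\le g_a^+$ and $P(g_a^+-g_a^-)\le L\delta$. Consequently

$$
|\nu_n(f_a-f_b)|\le\max_\pm|\nu_n(g_a^\pm-g_b^\pm)|+\max_\pm|\nu_n(g_b^\pm-f_b)|+L\delta\sqrt n, \tag{12}
$$

$$
\mathbb E|\nu_n(g_b^\pm-f_b)|\le\min\big(\sqrt{L\delta},\ 2L\delta\sqrt n\big). \tag{13}
$$

Fix one sign and omit it. Let $J$ be the corresponding interval of integration, and put $D=\lambda^2(a,b)$. The quantity $\ell=\delta|g_a-g_b|$ is the length of the interval $J'=J\cap[Y_a\wedge Y_b,\ Y_a\vee Y_b)$. For integers $p\ge2$,

$$
\ell^p=p(p-1)\int_J\int_0^\infty h^{p-2}I_{z\in J',\ z+h\in J'}\,dh\,dz .
$$

By (11) the indicator has expectation at most $2LDe^{-h/D}$. Hence $P\ell^p\le2L\,p!\,\delta D^p$. We also have $P|g_a-g_b|^p\le P|g_a-g_b|\le\min(1,2LD)$. Use the first bound when $D\le\delta$ and the second when $D>\delta$. This gives

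$$
P|g_a-g_b|^p\le2L\,p!\,v(D)\,(D/\delta)^{p-2},\qquad v(D)=\min(1,\ D,\ D^2/\delta). \tag{14}
$$

The right side is nondecreasing in $D$.

Let $T_0$ be a countable set as in the definition of pointwise separability, and restrict an admissible sequence to $T_0$. In each case below we may assume $\sum_k\Delta_k^2(a)<\infty$. Since $P|g_{\pi_ka}-g_a|\le2L\Delta_k^2(a)$, we have $g_{\pi_ka}\to g_a$ almost surely and in $L_1$ for every $a\in T_0$. Thus Lemma 1, with $l=\infty$, bounds $\sup_{a\in T_0}|\nu_n(g_a-g_{\pi_ra})|$.

For $a\notin T_0$, take an approximating sequence in $T_0$, pass to a subsequence on which $\pi_r$ is constant, and let $\pi_ra$ be that constant. Because $g_a$ is a bounded continuous function of $Y_a$, the supremum over $T$ equals the supremum over $T_0$ almost surely. Combining this with (12)–(14), we obtain

$$
\begin{aligned}
\mathbb E^*\sup_a|\nu_n(f_a-f_{\pi_ra})|\le{}&K\sup_a\sum_{k\ge r}\Big(\sqrt{2^kv(\Delta_k^2(a))}+\frac{2^k\Delta_k^2(a)}{\delta\sqrt n}\Big)\\
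&+K\delta\sqrt n+KN_r\min(\sqrt\delta,\ \delta\sqrt n).
\end{aligned} \tag{15}
$$

Take $\delta=\theta/\sqrt n$. Since $v(D)\le D$ and $\sum_{k\ge r}2^k\Delta_k^2\le\sigma_r^2$, the right side of (15) is at most

$$
K\big(\sigma_r+\sigma_r^2/\theta+\theta+N_r\min(\sqrt\delta,\theta)\big).
$$

For (a), let $n\to\infty$, then $r\to\infty$, then $\theta\to0$, and use (F1). For (b), take $r=0$ and any $\theta>\sigma_0$. The bound is $K\theta$ if $\theta\le\sqrt n$, and otherwise the trivial bound $2\sqrt n$ suffices.

For (c), take $r=0$, $\delta=\sqrt{\gamma/n}$ and a sequence with $\sum_k2^k\Delta_k^2\le2\gamma$. All terms of (15) are at most $K\sqrt\gamma$, except possibly $\sum_k\sqrt{2^kv(\Delta_k^2)}$. We split this sum into three ranges.

- For $2^k\le\gamma$, the bound $v\le1$ gives a total of at most $K\sqrt\gamma$.
- For $2^k>\gamma/\delta$, the bound $v(D)\le D^2/\delta$ shows that the $k$th term is at most $2^k\Delta_k^2/\sqrt\gamma$. The total is at most $2\sqrt\gamma$.
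- At most $\log_2(2/\delta)$ indices remain. By $v(D)\le D$ and the Cauchy–Schwarz inequality, they contribute at most $\sqrt{2\gamma\log_2(2/\delta)}$.

This proves (c). ∎

*Proof of Theorem 5.* Only levels in $[0,1]$ matter. On $E\times[0,1]$ put

$$
Y_{(t,u)}=U_t-u,\qquad \lambda^2((s,u),(t,u'))=\rho^2(s,t)+|u-u'| .
$$

This process is pointwise separable, and the first inequality of (11) holds with the constant $2L$.

For the second, write $w=|u-u'|$ and $D=\rho^2(s,t)+w$. The event in question is contained in $\{U_s\le z+u,\ U_t>z+u+h-w\}$. If $h\ge w$, (5) bounds its probability by $LDe^{-(h-w)/D}$. If $h<w$, (5) and the density bound give $L\rho^2(s,t)+Lw=LD$. In both cases the probability is at most $eLDe^{-h/D}$. So (11) holds with the constant $eL$.

Let $(\mathcal B_k)$ be an admissible sequence for $E$. For $k\ge1$ let $\mathcal A_k$ be the product of $\mathcal B_{k-1}$ with the partition of $[0,1]$ into $N_{k-1}$ equal intervals. Together with the trivial $\mathcal A_0$, these partitions are admissible. The squared diameter of a cell is at most that of its first factor plus $1/N_{k-1}$. Hence the property $\sigma_r\to0$ passes from $E$ to $E\times[0,1]$. Likewise $\gamma_2$ and $\gamma_1$ of the product are at most $K(1+\gamma_2(E,\rho))$ and $K\gamma$.

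Now apply Proposition 2, noting that $\nu_n(t,1)=0$. If $K\gamma>n$, the last estimate follows from $\|\nu_n\|\le\sqrt n$. ∎

### 7.2. Gaussian and log-concave processes

Suppose that every pair $(X_s,X_t)$ has a log-concave law and that every $X_t$ has positive variance. Gaussian processes with arbitrary means and positive variances are included. Put

$$
Z_t=\frac{X_t-\mathbb EX_t}{\sqrt{\operatorname{Var}X_t}},\qquad d(s,t)=\|Z_s-Z_t\|_2 .
$$

The pseudometric $\sqrt d$ is always the $L_2$ distance of a Gaussian process, namely Lévy's Brownian motion on $L_2(P)$ restricted to the set $\{Z_t\}$.

**Theorem 6.** *In this setting, assume that $\{Z_t\}$ is pointwise separable. Then the following are equivalent.*

1. *$\mathcal C\in\mathrm{CLT}(P)$.*
2. *$\mathcal C$ is pre-Gaussian.*
3. *$\sqrt d$ is a Gaussian distance.*

*Moreover, with $\Gamma=1+\gamma_2(E,\sqrt d)$, $\gamma=1+\gamma_1(E,d)$ and an absolute constant $K$,*

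$$
K^{-1}\Gamma\le\liminf_n\mathbb E^*\|\nu_n\|\le\sup_n\mathbb E^*\|\nu_n\|\le K\Gamma, \tag{16}
$$

$$
\mathbb E^*\|\nu_n\|\le K\sqrt{\gamma\log(en/\gamma)}\qquad\text{for }n\ge\gamma. \tag{17}
$$

We need two planar estimates. The second is known; see Balcan and Long (2013).

**Lemma 3.** *There are absolute constants $c,K$ such that, with $d=d(s,t)$, for all real $y$ and all $h\ge0$,*

$$
P(Z_s\le y,\ Z_t>y+h)\le Kd\,e^{-ch/d},\qquad P(\{Z_s\le0\}\triangle\{Z_t\le0\})\ge cd .
$$

*Proof.* There are absolute constants $c_0\in(0,1)$ and $K_0$ such that every isotropic log-concave density $p$ on $\mathbb R$ or $\mathbb R^2$ satisfies

$$
p(x)\ge c_0\ \text{ for }|x|\le c_0,\qquad p(x)\le K_0e^{-c_0|x|}\ \text{ for all }x. \tag{18}
$$

The lower bound and a uniform upper bound are in Theorem 5.14 of Lovász and Vempala (2007). For the decay, suppose $p(x)\ge p(0)/2$. Then $p\ge c_0/2$ on the convex hull of $x$ and the small ball, which bounds $|x|$. Log-concavity along rays now gives (18), after decreasing $c_0$.

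The case $d=0$ is trivial. For $0<d<2$ put

$$
\kappa=\sqrt{1-d^2/4},\qquad A=\frac{Z_s+Z_t}{2\kappa},\qquad B=\frac{Z_t-Z_s}{d}.
$$

The pair $(A,B)$ is isotropic and log-concave, and $Z_s=\kappa A-dB/2$, $Z_t=\kappa A+dB/2$. When $B=w$, the first event confines $A$ to an interval of length $(dw-h)_+/\kappa$. Its probability is therefore at most

$$
\frac{K_0}\kappa\int_{h/d}^\infty(dw-h)e^{-c_0w}\,\mathrm dw=\frac{K_0d}{\kappa c_0^2}e^{-c_0h/d}.
$$

This suffices for $d\le1$. For $1<d\le2$, bound the probability by $P(B>h/d)\le(K_0/c_0)e^{-c_0h/d}$.

The second event contains the double wedge $\{\kappa|A|<d|B|/2\}$, whose total angle is $4\arcsin(d/2)\ge2d$. By (18) it has probability at least $c_0^3d$. If $d=2$, then $Z_t=-Z_s$ almost surely and the probability is $1$. ∎

*Proof of Theorem 6.* Let $\Psi$ be the distribution function with density $(c_0/2)e^{-c_0|z|}$, and put $U_t=\Psi(Z_t)$. Apart from $\varnothing$ and $S$, the processes $U$ and $X$ generate the same class of sets. By (18), $U_t$ has a density bounded by $2K_0/c_0$. Since $\Psi$ is increasing and $1$-Lipschitz, for $0<u<1$ we have

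$$
\{U_s\le u,\ U_t>u+h\}\subset\{Z_s\le\Psi^{-1}(u),\ Z_t>\Psi^{-1}(u)+h\}.
$$

For other $u$ the event on the left is empty. Lemma 3 therefore gives the crossing condition with $\rho^2=d/c$ and an absolute $L$. Theorem 5 shows that assertion 3 implies assertion 1, and it gives (17) and the upper bound in (16).

Assertion 1 always implies assertion 2. By Lemma 3,

$$
\tau\big((s,\mathbb EX_s),(t,\mathbb EX_t)\big)\ge c\sqrt{d(s,t)}. \tag{19}
$$

So assertion 2 implies assertion 3 by Theorem 4.

Finally, let $M$ be the supremum of $\mathbb E\max_{a\in J}|G_P(a)|$ over finite $J\subset T$. The finite-dimensional CLT gives $\liminf_n\mathbb E^*\|\nu_n\|\ge M$. A single set of probability $1/2$ gives $M\ge c$. Theorem 4, applied to $G_P(a)+gPf_a$, and (19) give $\gamma_2(E,\sqrt d)\le K(M+1)$. This proves the lower bound in (16). ∎

For a Gaussian process satisfying assertion 3, separability is only a choice of version. Indeed $d\le\sqrt{2d}$, so $Z$ has a $d$-continuous version by Theorem 4.

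**Corollary 2.** *Let $X$ be the restriction to $[0,1]$ of a sample continuous stationary Gaussian process with positive variance. Let $N(\varepsilon)$ be the number of $d$-balls of radius $\varepsilon$ needed to cover $[0,1]$. Then*

$$
\mathcal C\in\mathrm{CLT}(P)\iff\int_0^1\sqrt{\log N(\varepsilon^2)}\,\mathrm d\varepsilon<\infty .
$$

*Proof.* This is Dudley's entropy integral for $\sqrt d$, so its convergence gives assertion 3 of Theorem 6. Conversely, if the CLT holds, then $G_P(t,\mathbb EX_t)$ is a sample bounded stationary Gaussian process whose $L_2$ distance is the left side of (19). Fernique's theorem makes its entropy integral finite. See Ledoux and Talagrand (1991), Chapters 11 and 13. ∎

For example, suppose the correlation function satisfies $1-r(h)\asymp|\log h|^{-\beta}$ as $h\downarrow0$. The paths are continuous for $\beta>1$, while the CLT holds exactly for $\beta>2$.

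**Remark 2.** For linear functionals of an isotropic log-concave vector, Bartl and Mendelson (2023b) bound $\|\nu_n\|$ by $K\sqrt\gamma\,\log(en/\gamma)$ with high probability. Their earlier paper (2023a) treats the Gaussian case with level-dependent bounds. Inequality (17) replaces the logarithm by its square root, and Section 8.4 shows that this power is optimal. Inequality (16) identifies the functional for which no logarithm is needed. Tail bounds follow from the bounded differences inequality, which gives $\Pr(\|\nu_n\|>\mathbb E\|\nu_n\|+x)\le e^{-2x^2}$.

**Remark 3.** Let $A$ be a compact subset of a Euclidean unit sphere, and let $Y_a=\langle\xi,a\rangle$ with $\xi$ standard Gaussian. The limit field at level zero is the hemisphere process of Bilyk and Lacey (2015). Write $H(A)$ for its expected oscillation. They proved that $A$, with its normalized geodesic distance, embeds in the normalized Hamming cube of dimension $n$ with additive error $KH(A)/\sqrt n$. They did not assert this for the map $a\mapsto(\operatorname{sign}\langle\xi_j,a\rangle)_{j\le n}$ itself.

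Proposition 2(b), Lemma 3 and Theorem 4 give $\mathbb E\sup_{a,b}|\nu_n(f_a-f_b)|\le KH(A)$. Since $P(f_a-f_b)=0$, symmetrization and the contraction principle give the same bound for $\nu_n(|f_a-f_b|)$. Thus the sign map attains that error in expectation.

## 8. Examples showing that the results are sharp

### 8.1. The whole range of $m$ is needed

Let $g_0,g_1,\ldots$ be independent standard normal variables, and let $a_t\in(0,1]$ decrease to $0$. Put $X_t=g_0+a_tg_t$ for $t=1,2,\ldots$.

**Proposition 3.** *The CLT holds for this process if and only if $a_t\log t\to0$. If (3) and (4) hold for some Gaussian distance and some $L$, then for all small $\varepsilon$,*

$$
m(\varepsilon)\ge cL^{-2}\varepsilon^{-6}a_N^2,\qquad N=\lceil\exp(\varepsilon^{-2})\rceil. \tag{20}
$$

*Proof.* For $s\ne t$ we have $d(s,t)\asymp a_s+a_t$. So $\sqrt d$ is equivalent to the $L_2$ distance of the sequence $\sqrt{a_t}\,g_t$. That sequence is bounded and uniformly continuous exactly when it tends to zero almost surely. By the Borel–Cantelli lemmas and monotonicity, this happens exactly when $a_t\log t\to0$. Theorems 4 and 6 give the first assertion.

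For the second, put $R=\varepsilon^{-2}$ and $m=m(\varepsilon)$. Take an admissible sequence for $\lambda$ with $\sigma_r\to0$, and choose $k$ with $R/8<2^k\le R/4$. For small $\varepsilon$, the partition $\mathcal A_k$ has at most $e^{R/4}$ cells, each of diameter at most $\varepsilon$. Hence there is $J\subset\{1,\ldots,N\}$ with $|J|\ge e^{R/2}+1$ such that the points $(t,0)$, $t\in J$, lie in one cell. Fix $t_0\in J$.

Define $w$ by $\Pr(g_0>w)^m=e^{-R/2}$. Since $R/m\to\infty$, we have $w\ge\frac12\sqrt{R/m}$ for small $\varepsilon$. Consider the following event for $m$ independent copies:

- in every copy, $-wa_N<g_0\le0$ and $g_{t_0}\le0$;
- for some $t\in J\setminus\{t_0\}$, every copy has $g_t>w$.

On this event $X_j(t_0)\le0<X_j(t)$ for all $j\le m$. By independence and (4),

$$
(1-e^{-1})\Big(\tfrac12\Pr(-wa_N<g_0\le0)\Big)^m\le(L\varepsilon^2)^m .
$$

Thus $wa_N\le KL\varepsilon^2$ for small $\varepsilon$, which gives (20). ∎

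Take $a_t=(\log(t+2))^{-\beta}$ with $1<\beta<3/2$. The CLT holds, but (20) forces $m(\varepsilon)\to\infty$. Hence the $L$ condition (2) fails for every choice of $\rho$.

More generally, take $a_t=\omega(t)/\log(t+2)$ with $\omega$ decreasing to zero. Then (20) forces $m(\varepsilon)\ge cL^{-2}\omega^2(N)\varepsilon^{-2}$. Since $\omega$ may decrease arbitrarily slowly, no prescribed function that is $o(\varepsilon^{-2})$ bounds $m$ for all processes satisfying the CLT.

### 8.2. The range of $m$ cannot be enlarged

Let $P$ be Lebesgue measure on $(0,1)$, and put $A_i=[2^{-i},2^{1-i})$ for $i\ge1$. Let $E$ be the collection of sets $t$ that, for some $i$, consist of at most $2^i$ points of $A_i$. Put $X_t=I_t$. Every $C_a$ has measure $0$ or $1$, so $\tau$ is a Gaussian distance.

Fix $a$ and $\varepsilon<1$. Almost surely the sample points are distinct and avoid the finite set associated with $a$. For $\lambda=\tau$, the event in (4) therefore requires all $m$ points to lie in one $A_i$ with $2^i\ge m$. Its outer probability is at most

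$$
\sum_{i:\,2^i\ge m}2^{-im}\le2m^{-m}.
$$

So (4) holds with $L=2$ and $m(\varepsilon)=\lceil\varepsilon^{-2}\rceil$.

However, for $n=4^i$ the interval $A_i$ contains at least $2^{i-1}$ sample points with probability tending to one, and then $\|\nu_n\|\ge1/2$. Since $G_P$ vanishes identically, the CLT fails.

### 8.3. The exponential decay in the crossing condition

The next example is in the spirit of one by which Bartl and Mendelson (2023b) show the need for subexponential tails.

**Proposition 4.** *Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\liminf_{x\to\infty}\psi(x)/x=0$. There are a countable set $E$, a Gaussian distance $\rho$ on $E$ and a process with uniform marginals such that*

$$
\Pr(U_s\le u,\ U_t>u+h)\le\rho^2(s,t)\,e^{-\psi(h/\rho^2(s,t))}\qquad(s\ne t,\ u\in\mathbb R,\ h\ge0),
$$

*and yet $\|\nu_n\|\ge\sqrt n/2$ almost surely for every $n$.*

*Proof.* Choose $x_i\ge2^i$ with $\psi(x_i)+\log x_i\le x_i/i^2$, and put $p_i=x_i^{-1}e^{-\psi(x_i)}\le1/2$. Let $E$ be a disjoint union of blocks $E_i$ with

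$$
|E_i|=\lceil p_i^{-i}\rceil\le2e^{x_i/i}.
$$

Let $H_t$ be independent centered Gaussian variables, with variance $1/x_i$ for $t\in E_i$. By the Borel–Cantelli lemma, $\max_{t\in E_i}|H_t|\to0$ almost surely. So the $L_2$ distance $\rho$ of $H$ is a Gaussian distance.

Let $U$ be uniform on $[0,1)$, and let $\zeta_t$ be Bernoulli with mean $p_i$ for $t\in E_i$, all independent. Put $U_t=U+\zeta_t/2\pmod 1$. For distinct $s\in E_i$ and $t\in E_j$, the crossing event requires $h<1$ and $\zeta_s\ne\zeta_t$. Also $\rho^2(s,t)=x_i^{-1}+x_j^{-1}$, so $h/\rho^2(s,t)\le\min(x_i,x_j)$ when $h<1$. The probability is therefore at most

$$
p_i+p_j\le\rho^2(s,t)\,e^{-\psi(h/\rho^2(s,t))}.
$$

For fixed $n$ we have $\sum_i|E_i|p_i^n=\infty$. Almost surely, then, every vector in $\{0,1\}^n$ occurs as the vector of $n$ copies of some $\zeta_t$. One of these vectors places all $n$ copies of $U_t$ in $[0,1/2)$, and for that $t$ we have $\nu_n(t,1/2)=\sqrt n/2$. ∎

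### 8.4. The logarithm in (17)

**Proposition 5.** *For every large $n$ there is a Gaussian process on a finite set with $\gamma\le K$ and $\mathbb E\|\nu_n\|\ge c\sqrt{\log n}$, where $K$ and $c$ are absolute.*

*Proof.* Put $q=\lfloor\frac17\log_2n\rfloor$, $a_k=2^{-k}/q$ and $E=\prod_{k=1}^q\{1,\ldots,N_k\}$. With independent standard normal variables, define

$$
X_t=g_0+\sum_{k\le q}a_kg_{t_1\ldots t_k},\qquad H_t=\sum_{k\le q}\sqrt{a_k}\,g_{t_1\ldots t_k}.
$$

If $s$ and $t$ first differ in coordinate $k$, then $d(s,t)\asymp a_k\asymp\mathbb E(H_s-H_t)^2$. Partitioning at level $k$ according to the first $k-1$ coordinates gives $\gamma_1(E,d)\le K\sum_k2^ka_k=K$.

Choosing $t_1,t_2,\ldots$ successively to maximize the next summand gives

$$
\mathbb E\max_tH_t\ge c\sum_k\sqrt{2^ka_k}=c\sqrt q .
$$

All the sets $\{X_t\le0\}$ have probability $1/2$. So (19) and the Sudakov–Fernique inequality yield $\mathbb E\max_tG_P(t,0)\ge c\sqrt q$.

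It remains to pass to the given $n$. Put $\beta=\log|E|\le2^{q+1}$ and $\Phi(x)=\beta^{-1}\log\sum_te^{\beta x_t}$. Then $0\le\Phi(x)-\max_tx_t\le1$, and the third derivative of $\Phi$ in a direction $v$ is at most $8\beta^2\|v\|_\infty^3$ in absolute value.

Following Lindeberg, replace the $n$ summands of $\nu_n(\cdot,0)$ one at a time by Gaussian vectors with the same covariance. For summands of either kind, the third moment of the supremum norm is at most $K\beta^{3/2}n^{-3/2}$. Taylor's formula gives

$$
\Big|\mathbb E\max_t\nu_n(t,0)-\mathbb E\max_tG_P(t,0)\Big|\le2+K\beta^{7/2}n^{-1/2}\le K .
$$

Hence $\mathbb E\|\nu_n\|\ge c\sqrt q-K$, which proves the proposition. ∎

## References

Andersen, N. T., Giné, E., Ossiander, M. and Zinn, J. (1988). The central limit theorem and the law of iterated logarithm for empirical processes under local conditions. *Probab. Theory Related Fields* **77** 271–305.

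Balcan, M.-F. and Long, P. M. (2013). Active and passive learning of linear separators under log-concave distributions. *Proc. 26th Conference on Learning Theory*.

Bartl, D. and Mendelson, S. (2023a). Empirical approximation of the gaussian distribution in $\mathbb R^d$. arXiv:2309.02013.

Bartl, D. and Mendelson, S. (2023b). A uniform Dvoretzky–Kiefer–Wolfowitz inequality. arXiv:2312.06442.

Bilyk, D. and Lacey, M. T. (2015). Random tessellations, restricted isometric embeddings, and one bit sensing. arXiv:1512.06697.

Boucheron, S., Lugosi, G. and Massart, P. (2000). A sharp concentration inequality with applications. *Random Structures Algorithms* **16** 277–292.

Giné, E. and Zinn, J. (1984). Some limit theorems for empirical processes. *Ann. Probab.* **12** 929–989.

Kevei, P. and Mason, D. M. (2016). Bahadur–Kiefer representations for time dependent quantile processes. arXiv:1606.06045.

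Kuelbs, J., Kurtz, T. and Zinn, J. (2013). A CLT for empirical processes involving time-dependent data. *Ann. Probab.* **41** 785–816.

Kuelbs, J. and Zinn, J. (2011). Empirical quantile CLTs for time dependent data. arXiv:1111.4591.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

Plan, Y. and Vershynin, R. (2014). Dimension reduction by random hyperplane tessellations. *Discrete Comput. Geom.* **51** 438–461.

Rüschendorf, L. (2009). On the distributional transform, Sklar's theorem, and the empirical copula process. *J. Statist. Plann. Inference* **139** 3921–3927.

Talagrand, M. (1987). Donsker classes and random geometry. *Ann. Probab.* **15** 1327–1338.

Talagrand, M. (1988). Donsker classes of sets. *Probab. Theory Related Fields* **78** 169–191.

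Talagrand, M. (2005). *The Generic Chaining*. Springer.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

Yang, Y. (2014). A CLT for weighted time-dependent uniform empirical processes. arXiv:1412.8162.
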